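\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{cont}[thm]{Contents}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\bar{P}}
\newcommand{\bH}{\bar{H}}
\newcommand{\tH}{\hat{H}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
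\end{center}
\centerline{\large\bf Detecting permutation modules on elementary abelian sections}
\vspace{1cm}

\begin{footnotesize}
\noindent{\bf Abstract :} Let $G$ be a finite group and $k$ a field of characteristic $p$. We prove that a finite dimensional $kG$-module $M$ is a $p$-permutation module if and only if the Brauer quotient $M[S]$ is a permutation $k(T/S)$-module for every section $(T,S)$ of a Sylow $p$-subgroup such that $T/S$ is elementary abelian or, when $p=2$, isomorphic to $C_4$ or $Q_8$. Apart from the groups of order at most~2, none of these groups can be omitted. A similar criterion follows for endo-permutation modules.

The key step concerns the modules for a $p$-group whose restriction to each subgroup of one of these types is the direct sum of a trivial module and a free module. We show that all these subgroups act trivially on the non-projective part of such a module. When the trivial summands have dimension one, this is the detection theorem of Carlson and Th\'evenaz for endo-trivial modules, which is not used in the proof.
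\end{footnotesize}

\section{Introduction}

The Dade group of a finite $p$-group is controlled by small subquotients. Carlson and Th\'evenaz \cite{CT1,CT2} proved that its elements are detected on them. Bouc and Th\'evenaz \cite{BT1,BT2} and Bouc \cite{Bo} studied when compatible local elements can be glued, and the obstruction group for odd $p$ was determined by Co\c{s}kun and Yal\c{c}{\i}n \cite{CY}. In all these results, the modules are known in advance to be endo-permutation modules. The present paper is about {\em arbitrary} modules.

The question is whether the property of being a permutation module can itself be glued. Let $P$ be a finite $p$-group, let $k$ be a field of characteristic $p$, and let $M$ be a $kP$-module. If $M$ is a permutation module, then so is each of its Brauer quotients $M[S]$. Conversely, suppose that $M[S]$ is a permutation $k(T/S)$-module for every elementary abelian subquotient $T/S$ of $P$. Must $M$ have a $P$-invariant basis?

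For free modules, the corresponding statement is Chouinard's theorem \cite{Ch}. For lattices over a $p$-adic ring, there is the recognition theorem of Weiss \cite{We}, extended for example in \cite{MZ,Es}. These criteria are stated in terms of fixed sublattices, and they require characteristic zero. Balmer and Gallauer \cite{BG} showed that elementary abelian sections control the spectrum of the homotopy category of permutation modules, but there the objects are made of permutation modules from the start.

Our main result (Theorem~\ref{main}) is that the answer is yes if $p$ is odd. It is also yes if $p=2$, provided that the subquotients $C_4$ and $Q_8$ are added. The same theorem gives a criterion in the spirit of Weiss's, valid in characteristic $p$, in which only the Brauer quotients at subgroups of order $p$ appear. Applied to $\End_k(M)$, it shows that the property of being an endo-permutation module can be glued as well.

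The difficulty lies in the modules which are ``trivial plus free'' on each of the test subgroups. They are classified in Theorem~\ref{flat}. If the trivial summands have dimension one, these modules are endo-trivial, and Theorem~\ref{flat} becomes the detection theorem for endo-trivial modules proved in \cite{CT1,CT2}.

For extraspecial groups, we follow the strategy of \cite{CT2}. A counterexample is cut into pieces along a support variety. One piece is twisted by automorphisms, the twists are tensored together, and the size of the result is compared with a bound coming from Serre's theorem \cite{Se} on products of Bocksteins. Three things are new here.
\begin{itemize}
\item Size is measured by Tate cohomology in degree zero, divided by the dimension of the trivial summand. We prove a lower bound for this ratio which does not depend on that dimension (Proposition~\ref{lower}).
\item Serre's relation is split in two halves, one used in positive degrees and the other in negative degrees (Proposition~\ref{upper}). The resulting upper bound is good enough that the cohomology rings of extraspecial groups are never needed.
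\item The estimates fail for exactly one group, of order $27$. It is treated by a Massey product.
\end{itemize}

\begin{nota}
The letter $p$ denotes any prime, $k$ a field of characteristic $p$, $G$ a finite group and $P$ a finite $p$-group. Modules are finite dimensional. A module is {\em trivial} if the group acts trivially on it, whatever its dimension. A $kP$-module is {\em stably trivial} if it is the direct sum of a trivial module and a free module. A $kG$-module is a {\em $p$-permutation module} if its restriction to a Sylow $p$-subgroup is a permutation module.

The class $\E$ consists of the elementary abelian $p$-groups, together with the cyclic group $C_4$ and the quaternion group $Q_8$ if $p=2$. An {\em $\E$-subgroup} is a subgroup belonging to $\E$. An {\em $\E$-section} of $G$ is a pair $(T,S)$ of $p$-subgroups with $S\trianglelefteq T$ and $T/S\in\E$. We write $P_\E$ for the subgroup generated by the $\E$-subgroups of $P$. It is generated by the elements of order $p$ if $p$ is odd, and by those of order $2$ or $4$ if $p=2$.

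If $S$ is a $p$-subgroup of $G$, the {\em Brauer quotient} of a $kG$-module $M$ is the $k\big(N_G(S)/S\big)$-module
$$M[S]=M^S\Big/\sum_{R<S}\Tr_R^S(M^R)\;.$$
For odd $p$, the extraspecial group of order $p^{2n+1}$ and exponent $p$ is denoted by $X_{p^{2n+1}}$. Central products are denoted by $*$, the Bockstein by $\beta$, and Tate cohomology by $\tH^*$.
\end{nota}

\begin{cont}
\leavevmode
\begin{itemize}
\item Section~\ref{statement} states the two theorems and their first consequences.
\item Section~\ref{central} reduces Theorem~\ref{flat} to four families of groups.
\item Sections~\ref{critical} and~\ref{bound} give the lower and the upper bound.
\item Section~\ref{proofflat} compares these bounds and proves Theorem~\ref{flat}.
\item Section~\ref{proofmain} deduces Theorem~\ref{main}.
\item Section~\ref{examples} shows by examples that the hypotheses cannot be weakened.
\end{itemize}
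\end{cont}

\section{Statement of the main theorems}\label{statement}

\begin{thm}\label{main}
Let $G$ be a finite group and $M$ a $kG$-module. The following conditions are equivalent:
\begin{enumerate}
\item $M$ is a $p$-permutation module.
\item For every $\E$-section $(T,S)$ of $G$, the module $M[S]$ is a permutation $k(T/S)$-module.
\item The restriction of $M$ to every $\E$-subgroup is a permutation module, and $M[Z]$ is a $p$-permutation $kC_G(Z)$-module for every subgroup $Z$ of order~$p$.
\end{enumerate}
\end{thm}

\begin{thm}\label{flat}
Let $P$ be a finite $p$-group and $M$ a $kP$-module. The following conditions are equivalent:
\begin{enumerate}
\item The restriction of $M$ to every $\E$-subgroup of $P$ is stably trivial.
\item $M=M_0\oplus F$, where $F$ is free and $M_0$ is inflated from $P/P_\E$.
\end{enumerate}
\end{thm}

In both theorems, the permutation or trivial structures on the various subquotients are not required to be compatible in any way.

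\begin{cor}
A $kP$-module $M$ is an endo-permutation module if and only if its restriction to every $\E$-subgroup is an endo-permutation module, and $\End_k(M)[Z]$ is a permutation $kC_P(Z)$-module for every subgroup $Z$ of order~$p$. This holds if and only if $\End_k(M)[S]$ is a permutation $k(T/S)$-module for every $\E$-section $(T,S)$ of $P$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} to $\End_k(M)$.
\end{proof}

\begin{cor}
Let $X$ be a finite $P$-set, and let $M$ be any $kP$-module. If $M[S]\cong kX^S$ as $k(T/S)$-modules for every $\E$-section $(T,S)$ of $P$, then $M\cong kX$.
\end{cor}

\begin{proof}
By Theorem~\ref{main}, $M\cong kY$ for some $P$-set $Y$. The sections $(S,S)$ give $|Y^S|=|X^S|$ for all $S\leq P$, so $Y\cong X$ by Burnside's theorem.
\end{proof}

\begin{rem}
Suppose that $M$ is endo-trivial, and that its class restricts to zero on every $\E$-subgroup. Then the module $M_0$ of Theorem~\ref{flat} has dimension one, so the class of $M$ is zero. Combined with Dade's description of the endo-trivial modules for elementary abelian groups, this is the detection theorem of~\cite{CT2}.
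\end{rem}

\section{Central subgroups of order $p$}\label{central}

\begin{nota}
Let $Z=\langle z\rangle$ be a central subgroup of order $p$ of $P$. Put $\bH=H/Z$ for $Z\leq H\leq P$, and let $\kappa\in H^2(\bP,\F_p)$ be the class of the extension $P$. Put $w=z-1$, so that $w^{p-1}$ is the sum of the elements of $Z$. For a $kP$-module $M$, set $W(M)=w^{p-1}M$. There is an exact sequence of $k\bP$-modules
\begin{equation}\label{seq}
0\to W(M)\to M^Z\to M[Z]\to 0\;.
\end{equation}
For a class $y$ of degree one with coefficients in $\F_p$, set $\zeta(y)=y$ if $p=2$, and $\zeta(y)=\beta(y)$ if $p$ is odd.
\end{nota}

\begin{rem}\label{periodic}
A $k\bP$-module $W$ is free if and only if $H^1(\bP,W)=0$. Suppose that $W$ is free over the kernel $K$ of a non-zero class $y\in H^1(\bP,\F_p)$. Then $H^*(\bP,W)\cong H^*(\bP/K,W^K)$ and $\tH^0(\bP,W)\cong\tH^0(\bP/K,W^K)$, where $\bP/K$ has order $p$. Hence multiplication by $\zeta(y)$ is injective on $H^i(\bP,W)$ for $i>0$, and
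$$\dim\tH^0(\bP,W)=\dim H^1(\bP,W)\;.$$
\end{rem}

\begin{lem}\label{split}
Suppose that $\Res_ZM$ is stably trivial. Then $W(M)$ is a free $k\bP$-module if and only if $M=M_0\oplus F$, where $F$ is free and $Z$ acts trivially on $M_0$. In this case $M_0\cong M[Z]$.
\end{lem}

\begin{proof}
If there is such a decomposition, then $W(M)=W(F)$ is free, and $M[Z]\cong M_0$. Conversely, write $M=M_0\oplus F$, where $F$ is free and $M_0$ has no non-zero free summand. Then $M_0$ is annihilated by the sum of the elements of $P$, so $W(M_0)$ is annihilated by the sum of the elements of $\bP$. If $W(M)$ is free, it follows that $W(M_0)=0$. Thus $\Res_ZM_0$ is stably trivial and has no free summand.
\end{proof}

\begin{lem}\label{kappa}
Suppose that $p$ is odd and that $\Res_ZM$ is stably trivial. Then $\kappa$ annihilates $H^*\big(\bP,W(M)\big)$.
\end{lem}

\begin{proof}
Put $W=W(M)$ and $Y=w^{p-2}M$. Since $p\geq 3$, all Jordan blocks of $z$ on $Y$ have size $2$. So $Y^Z=W$, and there is an exact sequence $0\to W\to Y\xrightarrow{w}W\to 0$. Its connecting map $H^0(Z,W)\to H^1(Z,W)$ is injective, hence bijective. Therefore $H^1(Z,W)\to H^1(Z,Y)$ is zero.

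The inclusion $W\subseteq Y$ induces a morphism of Lyndon--Hochschild--Serre spectral sequences. On the $E_2$-page, it is the identity on row $0$ and zero on row~$1$. So the differential $d_2$ from row $1$ to row $0$ vanishes for $W$. As $Z$ acts trivially on $W$, this differential is multiplication by $\pm\kappa$.
\end{proof}

The groups which will remain to be considered are listed below. In each case $Z$ is the Frattini subgroup, and $m$ is the rank of the elementary abelian group $\bP$. The group $\Gamma$ is the stabilizer of $\kappa$ in $GL(\bP)$, and the integer $a$ will be used in Section~\ref{bound}.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c|c|c|c}
\hbox{Type}&P&&m&\Gamma&a\\ \hline
\rm I&X_{p^{2n+1}}\ (p\hbox{ odd})&n\geq1&2n&Sp_{2n}(p)&(p+1)p^{n-1}\\
\rm II&D_8^{*n}&n\geq1&2n&O^+_{2n}(2)&2^{n-1}\\
\rm III&Q_8*D_8^{*(n-1)}&n\geq2&2n&O^-_{2n}(2)&3\cdot2^{n-2}\\
\rm IV&C_4*D_8^{*n}&n\geq1&2n+1&O_{2n+1}(2)\cong Sp_{2n}(2)&2^n
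\end{array}$$
Here $\kappa$ is a symplectic form in Type I and a quadratic form in the other types. Every element of $\Gamma$ lifts to an automorphism of $P$, since it fixes the class of the extension.

\begin{prop}\label{reduction}
Suppose that $M$ satisfies Condition~1 of Theorem~\ref{flat} but not Condition~2, and that $|P|$ is minimal for this. Then $P$ is of Type I, II, III or IV. Moreover $P$ acts trivially on $M[Z]$, and $W(M)$ is free over every proper subgroup of $\bP$, but not over $\bP$.
\end{prop}

\begin{proof}
Clearly $P\notin\E$. Let $Z$ be any central subgroup of order $p$, and put $W=W(M)$.

Suppose that $W$ is free, and write $M=M_0\oplus F$ as in Lemma~\ref{split}. If $g$ has order $p$, the restriction of $M_0$ to $\langle g,Z\rangle$ is stably trivial. It has no free summand, because $Z$ acts trivially. So $g$ acts trivially on $M_0$. If $p=2$ and $g$ has order $4$, the same argument applies to $\langle g\rangle$, because $g^2$ acts trivially. Thus Condition~2 holds, a contradiction.

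Hence $W$ is not free. By minimality and Lemma~\ref{split}, it is free over every proper subgroup of $\bP$. Chouinard's theorem shows that $\bP$ is elementary abelian. Since $P$ is not, $Z$ is the Frattini subgroup of $P$. As $Z$ was arbitrary, the centre of $P$ is cyclic. If $p=2$, the groups with these properties are $C_4$, $Q_8$, and those of Types II, III and IV (see \cite[Section~3]{CT2}).

If $p$ is odd, write $\kappa=\beta(y)+\omega$, where $\omega$ is a sum of products of classes of degree one. Then $\omega$ is nilpotent, so $\beta(y)$ acts nilpotently on $H^*(\bP,W)$ by Lemma~\ref{kappa}. Since $H^1(\bP,W)\neq0$, Remark~\ref{periodic} forces $y=0$. So $\kappa$ vanishes on all cyclic subgroups of $\bP$. Thus $P$ has exponent $p$, and it is of Type I.

In all cases, $\langle g,Z\rangle\in\E$ for every $g\in P$. So $g$ acts trivially on $M[Z]$.
\end{proof}

\section{Critical modules}\label{critical}

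In this section and the next, $k$ is algebraically closed and $P$ is of Type I, II, III or IV. The following term is used in \cite{CT2} for endo-trivial modules.

\begin{defi}
A $kP$-module $M$ is {\em critical} if its restriction to every maximal subgroup is stably trivial. Its {\em rank} is $r(M)=\dim M[Z]$. We denote by $\Ess(M)$ the subspace of $\tH^0(P,M)$ of the classes which restrict to zero on every maximal subgroup.
\end{defi}

By Lemma~\ref{split}, a module $M$ is critical if and only if the following three conditions hold: $\Res_ZM$ is stably trivial, $P$ acts trivially on $M[Z]$, and $W(M)$ is free over every maximal subgroup of $\bP$. Tensor products of critical modules are critical, and the rank is multiplicative. Twisting by an automorphism of $P$ preserves critical modules and their ranks.

A $k\bP$-module $W$ has a cohomological support $\Supp W$, which is a closed subset of the projective space $\PP=\PP(\bP\otimes_{\F_p}k)$. It is compatible with automorphisms of $\bP$. We use the following standard facts (\cite[Chapter~5]{Be}, \cite[Section~2]{CT2}).
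\begin{itemize}
\item $W$ is free over a subgroup $K$ if and only if $\Supp W$ does not meet $\PP(K\otimes k)$.
\item If $W$ and $W'$ have disjoint supports, then $W\otimes W'$ is free and $\Ext^1_{k\bP}(W,W')$ is zero.
\item If $\Supp W$ is the disjoint union of two closed subsets, then $W$ is the direct sum of two modules having these supports.
\end{itemize}
Call a point of $\PP$ {\em irrational} if it lies in no hyperplane defined over $\F_p$. If $M$ is critical, then $\Supp W(M)$ consists of irrational points. It is finite, since it misses a hyperplane.

\begin{lem}\label{cut}
Let $M$ be critical, and suppose that $W(M)=W_1\oplus W_2$, where $W_1$ and $W_2$ have disjoint supports. Then there is a critical module $M_1$ such that $r(M_1)=r(M)$ and $W(M_1)\cong W_1$.
\end{lem}

\begin{proof}
The module $wM$ is free over $k[w]/(w^{p-1})$, and the kernel of $w$ on it is $W(M)$. For $1\leq i\leq p-1$, we construct a $kP$-submodule $Y_i$ of $wM$ which is free over $k[w]/(w^i)$ and satisfies $w^{i-1}Y_i=W_1$. Start with $Y_1=W_1$.

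Suppose that $Y_i$ is given, with $i<p-1$, and put $U=\{x\in wM\mid wx\in Y_i\}$. Then $wU=Y_i$ and $w^iU=W_1$. So
$$0\to W_2\to U/W_1\xrightarrow{\;w\;}Y_i\to0$$
is an exact sequence of modules over $\Lambda=kP/(w^i)$. Both $\Lambda$ and $Y_i$ are free over $k[w]/(w^i)$. Hence a projective resolution of $Y_i$ over $\Lambda$ reduces modulo $w$ to a projective resolution of $Y_i/wY_i\cong W_1$ over $k\bP$. It follows that
$$\Ext^1_\Lambda(Y_i,W_2)\cong\Ext^1_{k\bP}(W_1,W_2)=0\;,$$
so the sequence splits. Let $Y_{i+1}/W_1$ be a complement of $W_2$. Then $w^iY_{i+1}=W_1$ and $\dim Y_{i+1}=(i+1)\dim W_1$, so $Y_{i+1}$ is free over $k[w]/(w^{i+1})$.

Now put $M_1=\{x\in M\mid wx\in Y_{p-1}\}/W_2$ and $r=r(M)$. Then $W(M_1)\cong W_1$ and $\dim M_1=r+p\dim W_1$. The fixed points of $Z$ on $M_1$ contain $M^Z/W_2$, which has dimension $r+\dim W_1$. So $z$ has $\dim W_1$ Jordan blocks of size $p$ on $M_1$, and at least $r$ other blocks, whose sizes add up to $r$. Hence $\Res_ZM_1$ is stably trivial, $M_1^Z=M^Z/W_2$, and $M_1[Z]\cong M[Z]$. Thus $M_1$ is critical of rank~$r$.
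\end{proof}

\begin{lem}\label{tensor}
Let $M$ and $M'$ be critical, of ranks $r$ and $r'$. Suppose that $W=W(M)$ and $W'=W(M')$ have disjoint supports. Then $W(M\otimes M')$ is isomorphic to $W^{\oplus r'}\oplus W'^{\oplus r}$, up to free summands.
\end{lem}

\begin{proof}
Put $K=(M\otimes M')^Z$ and $K_0=M^Z\otimes M'^Z$. The operator $v=w\otimes1$ is a $k\bP$-endomorphism of $K$, with kernel $K_0$. Let $F$ and $F'$ be the free parts in decompositions of $\Res_ZM$ and $\Res_ZM'$ as trivial plus free. Then $K$ is the direct sum of $(F\otimes F')^Z$ and of a subspace annihilated by $v$. The first summand is free over $k[v]/(v^p)$, with socle $W\otimes W'$. Hence $v^i$ induces an isomorphism $\Ker v^{i+1}/\Ker v^i\cong W\otimes W'$ for $1\leq i\leq p-1$. Since $W\otimes W'$ is a free $k\bP$-module, so is $K/K_0$.

The module $W(M\otimes M')$ is the kernel of the map
$$K\to(M\otimes M')[Z]\cong M[Z]\otimes M'[Z]\;.$$
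The restriction of this map to $K_0$ is surjective, with kernel $J=W\otimes M'^Z+M^Z\otimes W'$. So $W(M\otimes M')/J\cong K/K_0$ is free. Finally, $J$ contains the free module $W\otimes W'$, and the quotient is $(W\otimes M'[Z])\oplus(M[Z]\otimes W')$.
\end{proof}

\begin{lem}\label{minimal}
Suppose that $W(M)$ is not free for some critical module $M$. Then $M$ can be chosen so that $\Supp W(M)$ is a single point and
$$\dim\tH^0\big(\bP,W(M)\big)\geq r(M)>0\;.$$
\end{lem}

\begin{proof}
Choose $M$ of minimal rank among the critical modules for which $W(M)$ is not free. By Lemma~\ref{cut}, we may assume that $W=W(M)$ is supported at one point. If $r(M)=0$, then $M$ is free over all proper subgroups. It is then free by Chouinard's theorem, and so is $W$. Thus $r(M)>0$.

Suppose that $M^P$ contains an element $x\notin W$. Then $kx$ is a direct summand of $\Res_ZM$. So $M/kx$ is stably trivial over $Z$, with $W(M/kx)\cong W$ and $(M/kx)[Z]\cong M[Z]/kx$. It is therefore critical of smaller rank, a contradiction.

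Hence $M^P\subseteq W$, and the connecting map $M[Z]\to H^1(\bP,W)$ of the sequence~(\ref{seq}) is injective. The inequality follows from Remark~\ref{periodic}.
\end{proof}

Let $s$ denote the smallest size of an orbit of $\Gamma$ on the set of irrational points.

\begin{prop}\label{lower}
Suppose that $W(M)$ is not free for some critical module $M$. Then there is a critical module $L$ such that $\dim\Ess(L)\geq s\,r(L)>0$.
\end{prop}

\begin{proof}
Take $M$ as in Lemma~\ref{minimal}, of rank $r$. Twisting $M$ by automorphisms of $P$ gives critical modules $M_1,\dots,M_s$ such that the modules $W(M_i)$ are supported at distinct points. Put $L=M_1\otimes\cdots\otimes M_s$, so that $r(L)=r^s$. By Lemma~\ref{tensor} and induction, $W(L)$ is the direct sum of $r^{s-1}$ copies of each $W(M_i)$, up to free summands. Hence
$$\dim\tH^0\big(\bP,W(L)\big)\geq s\,r^s\;.$$
Since $\Tr_1^{\bP}W(L)=\Tr_1^PL$, the inclusion $W(L)^{\bP}\subseteq L^P$ induces an injection of $\tH^0\big(\bP,W(L)\big)$ into $\tH^0(P,L)$. Its image is contained in $\Ess(L)$, because $\tH^0\big(\bH,W(L)\big)=0$ for every maximal subgroup $H$.
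\end{proof}

The last lemma of this section is an orbit estimate of the kind used in \cite{CT2}.

\begin{lem}\label{orbit}
The stabilizer in $\Gamma$ of an irrational point has order prime to $p$. Its order is at most $p^n+1$ in Types I, II and III, and it is trivial in Type IV.
\end{lem}

\begin{proof}
Let $g\in\Gamma$ stabilize an irrational point $t$, and act by the scalar $\lambda$ on the corresponding line. If $f\in\F_p[X]$ and $f(\lambda)=0$, then the kernel of $f(g)$ is a subspace defined over $\F_p$ which contains $t$. So $f(g)=0$. It follows that $g\mapsto\lambda$ embeds the stabilizer in $k^\times$, and that $\F_p[g]$ is a field. Its order is $p^d$ for some divisor $d$ of $m$.

In Type IV, the element $g$ fixes the non-zero vector in the radical of the commutator form. So $g-1$ is not invertible, and $g=1$.

In the other types the commutator form is non-degenerate. Taking adjoints gives an automorphism of the field $\F_p[g]$ which sends $g$ to $g^{-1}$. Either it is the identity and $g^2=1$, or $d$ is even and $g^{-1}=g^{p^{d/2}}$. It remains to take for $g$ a generator of the stabilizer.
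\end{proof}

\section{An upper bound}\label{bound}

We first need an explicit form of Serre's theorem. The inductive use of the norm map below is known (see \cite{Mi}), and shorter relations can be found in \cite{Ya}.

\begin{lem}\label{serre}
There are classes $\alpha,\gamma\in H^a(P,\F_p)$ such that $\alpha\gamma=0$, and such that each of them is a product of classes $\zeta(y)$ with $0\neq y\in H^1(P,\F_p)$.
\end{lem}

\begin{proof}
The class $\kappa$ and its images under Steenrod operations inflate to zero in $P$. For suitable bases, this gives the relations $y^2=0$ for $C_4$, $y_1y_2=0$ for $D_8$, and $y_1y_2(y_1+y_2)=0$ for $Q_8$. For $X_{p^3}$ we have $\kappa=y_1y_2$. Setting $x_i=\beta(y_i)$, we get
\begin{equation}\label{theta}
\beta\mathcal{P}^1\beta(\kappa)=x_1^px_2-x_1x_2^p\;,
\end{equation}
which is a product of $p+1$ classes $\zeta(y)$.

Now let $P=Q*X$, where $X$ is $X_{p^3}$ or $D_8$, and suppose that $\prod_{i=1}^\ell\zeta(y_i)=0$ in $H^*(Q,\F_p)$. Extend each $y_i$ to a homomorphism $P\to\F_p$ vanishing on $X$. Let $C$ be a non-central subgroup of order $p$ of $X$. Then $H=Q\times C$ is the kernel of a non-zero class $y\in H^1(P,\F_p)$, and $\prod_i\zeta(y_i)$ restricts to zero on $H$.

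The Evens norm from $H$ to $P$ is multiplicative. Up to sign, it sends $\Res_H\zeta(y_i)$ to $\prod_{c\in\F_p}\zeta(y_i+cy)$, which is the Euler class of the corresponding induced representation (see \cite[Chapter~6]{Ev}). We obtain a relation with $p\ell$ factors in $H^*(P,\F_p)$.

By induction, in the four types there is a relation with respectively $(p+1)p^{n-1}$, $2^n$, $3\cdot2^{n-1}$ and $2^{n+1}$ factors. These numbers are even, and the total degree is $2a$. Split the product into two halves.
\end{proof}

\begin{lem}\label{gysin}
Let $M$ be a $kP$-module, let $0\neq y\in H^1(P,\F_p)$ have kernel $H$, and let $d\in\{1,2\}$ be the degree of $\zeta=\zeta(y)$. Put $h^i=\dim\tH^i(H,M)^{P/H}$, and let $K^i$ be the kernel of the restriction map $\tH^i(P,M)\to\tH^i(H,M)$. Then, for every $i\in\mathbb{Z}$:
\begin{enumerate}
\item The kernel of $\zeta$ on $\tH^i(P,M)$ has dimension at most $h^i$ if $p=2$, and at most $h^i+h^{i+1}$ if $p$ is odd.
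\item $K^i$ has codimension at most $h^i$ in $\tH^i(P,M)$.
\item $K^i$ contains $\zeta\tH^{i-d}(P,M)$. The quotient is zero if $p=2$, and has dimension at most $h^{i-1}$ if $p$ is odd.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be the augmentation ideal of $A=k(P/H)$. There are exact sequences $0\to I\xrightarrow{\iota}A\to k\to0$ and $0\to k\to A\xrightarrow{\pi}I\to0$, where $\iota\pi$ is multiplication by a generator of $P/H$, minus the identity. Tensoring with $M$ gives exact sequences
\begin{gather*}
\tH^i(H,M)\xrightarrow{\rm tr}\tH^i(P,M)\xrightarrow{\delta}\tH^{i+1}(P,I\otimes M)\xrightarrow{\iota}\tH^{i+1}(H,M)\;,\\
\tH^{i-1}(H,M)\xrightarrow{\pi}\tH^{i-1}(P,I\otimes M)\xrightarrow{\delta'}\tH^i(P,M)\xrightarrow{\rm res}\tH^i(H,M)\;.
\end{gather*}
The kernel and the cokernel of $\iota\pi$ on $\tH^i(H,M)$ both have dimension $h^i$. The transfer factors through this cokernel, and the restriction takes values in this kernel. This gives $\dim\Ker\delta\leq h^i$, and Assertion~2.

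If $p=2$, then $I=k$, and both $\delta$ and $\delta'$ are multiplication by $\zeta$. This completes the proof in that case.

If $p$ is odd, then $\zeta$ acts as a non-zero multiple of $\delta'\delta$. Assertion~1 follows from the equality $\Ker\delta'\cap\Img\delta=\pi(\Ker\iota\pi)$. The quotient in Assertion~3 is isomorphic to $\tH^{i-1}(P,I\otimes M)/(\Img\delta+\Img\pi)$, and $\iota$ embeds this space in the cokernel of $\iota\pi$.
\end{proof}

For $i\geq0$, let $j_i$ be the maximum of $\dim H^i(H,k)^{P/H}$ over the maximal subgroups $H$ of $P$. Put
$$b=\sum_{i=0}^{a-1}j_i+\sum_{i=0}^{a-2}j_i\;.$$

\begin{prop}\label{upper}
Every critical module $M$ satisfies $\dim\Ess(M)\leq b\,r(M)$.
\end{prop}

\begin{proof}
Put $r=r(M)$, and let $H$ be a maximal subgroup. Since $\Res_HM$ is stably trivial, the cup product gives an isomorphism of $k(P/H)$-modules
$$\tH^0(H,M)\otimes\tH^i(H,k)\cong\tH^i(H,M)\;.$$
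Moreover $\tH^0(H,M)\cong M[Z]$ is trivial of dimension $r$. Using Tate duality, the numbers of Lemma~\ref{gysin} therefore satisfy $h^i\leq rj_i$ and $h^{-1-i}\leq rj_i$ for all $i\geq0$.

Take $\alpha$ and $\gamma$ as in Lemma~\ref{serre}, and put $J=\gamma\tH^{-a}(P,M)\subseteq\tH^0(P,M)$. Then $\alpha J=0$. Apply Assertion~1 of Lemma~\ref{gysin} to the successive factors of $\alpha$. Each of the degrees $0,1,\dots,a-1$ is used once, so
$$\dim J\leq r(j_0+\cdots+j_{a-1})\;.$$

Now write $\gamma=\zeta(y)\gamma'$, and let $K^0\subseteq\tH^0(P,M)$ be the kernel of the restriction to $\Ker y$. It contains both $J$ and $\Ess(M)$. Apply Assertion~3 to $\zeta(y)$, and Assertions~2 and~3 to the successive factors of $\gamma'$. Each of the degrees $-1,-2,\dots,-(a-1)$ is used once, so
$$\dim K^0/J\leq r(j_0+\cdots+j_{a-2})\;.$$
Hence $\dim K^0\leq br$.
\end{proof}

\section{Proof of Theorem~\ref{flat}}\label{proofflat}

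Condition~2 clearly implies Condition~1. If the converse fails, Proposition~\ref{reduction} gives a group $P$ of Type I, II, III or IV, and a critical module $M$ such that $W(M)$ is not free. These properties are preserved by extension of scalars, so we may assume that $k$ is algebraically closed. Propositions~\ref{lower} and~\ref{upper} then give $s\leq b$. The two lemmas below show that this situation cannot occur.

\begin{lem}
If $P\not\cong X_{27}$, then $b<s$.
\end{lem}

\begin{proof}
A maximal subgroup $H$ has order $p^m$. The Lyndon--Hochschild--Serre spectral sequences along a central series give $\dim H^i(H,k)\leq\binom{i+m-1}{m-1}$. Hence
\begin{equation}\label{crude}
b\leq\binom{a+m-1}{m}+\binom{a+m-2}{m}\leq\frac{2}{m!}\Big(a+\frac{m-1}{2}\Big)^m\;,
\end{equation}
the last step being the inequality between arithmetic and geometric means. Note that $2(3/2)^m/m!<1/2$ for $m\geq4$, and that $2(9/4)^m/m!<1/2$ for $m\geq6$. The lower bounds for $s$ come from Lemma~\ref{orbit}.

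\medskip\noindent$\bullet$ {\em Type I, with $n\geq2$.} Here $a+n-\frac12\leq\frac32p^n$, so $b<\frac12p^{2n^2}$. On the other hand
$$s\geq\frac{|Sp_{2n}(p)|}{p^n+1}=\frac{p^{2n^2}}{1+p^{-n}}\prod_{i=1}^n(1-p^{-2i})\geq\frac9{10}\cdot\frac78\;p^{2n^2}>b\;.$$

\noindent$\bullet$ {\em Types II and III, with $n\geq3$.} Here $a+n-\frac12\leq\frac94\,2^{n-1}$, so $b<\frac12\,2^{2n^2-2n}$. On the other hand
$$s\geq\frac{|O^\pm_{2n}(2)|}{2^n+1}=2\cdot2^{2n^2-2n}\;\frac{2^n\mp1}{2^n+1}\prod_{i=1}^{n-1}(1-4^{-i})\geq2\cdot\frac79\cdot\frac23\;2^{2n^2-2n}>b\;.$$

\noindent$\bullet$ {\em Type IV, with $n\geq2$.} Here $a+n\leq\frac32\,2^n$, so $b<\frac12\,2^{2n^2+n}$. On the other hand $s=|Sp_{2n}(2)|\geq\frac23\,2^{2n^2+n}$.

\medskip\noindent$\bullet$ {\em The four remaining $2$-groups.} The first inequality of~(\ref{crude}) gives the following table. For $D_8$, we use the fact that the stabilizers have odd order.
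$$\begin{array}{c||c|c|c||c|c}
P&a&m&|\Gamma|&b\leq&s\geq\\ \hline
D_8&1&2&2&1&2\\
C_4*D_8&2&3&6&5&6\\
D_8*D_8&2&4&72&6&15\\
Q_8*D_8&3&4&120&20&24
\end{array}$$

\noindent$\bullet$ {\em $P=X_{p^3}$, with $p\geq5$.} Here $a=p+1$ and $s\geq p(p-1)$. A maximal subgroup $H$ is elementary abelian of rank $2$, and $P/H$ acts on $V=H^1(H,k)$ with a single Jordan block. For $e\geq1$,
$$H^{2e}(H,k)\cong S^eV\oplus S^{e-1}V\;,\qquad H^{2e+1}(H,k)\cong S^eV\otimes V\;.$$
The symmetric power $S^eV$ is a single Jordan block for $e<p$. So $j_0=j_1=1$, and $j_i\leq2$ for $i\leq p$. Hence $b\leq4p-2<p(p-1)$.
\end{proof}

\begin{lem}
If $P=X_{27}$ and $M$ is critical, then $W=W(M)$ is free.
\end{lem}

\begin{proof}
We have $H^*(\bP,k)=\Lambda(y_1,y_2)\otimes k[x_1,x_2]$, with $\kappa=y_1y_2$. Put $\eta=\beta(\kappa)$.

\medskip\noindent{\em Step 1: $\eta$ annihilates $H^*(\bP,W)$.} We work in the derived category of $k\bP$-modules, with cohomological grading. For a $kP$-module $Y$, let $R(Y)$ be the complex of derived $Z$-fixed points, whose cohomology is $H^*(Z,Y)$. Thus $\Hom\big(W,R(Y)[i]\big)=\Ext^i_{kP}(W,Y)$. Let $\eta_W:W\to W[3]$ be the action of $\eta$.

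Since $\eta$ inflates to zero in $P$, the composite of $\eta_W$ with $W[3]\to R(W)[3]$ is zero. Since $\Hom\big(W,(\tau_{\geq3}R(W))[2]\big)=0$, its composite with $W[3]\to(\tau_{\leq2}R(W))[3]$ is already zero.

The inclusion $W\subseteq M$ factors through a free $kZ$-module, so it induces zero on $H^2(Z,-)$. Hence the map $\tau_{\leq2}R(W)\to\tau_{\leq2}R(M)$ lifts to $C=\tau_{\leq1}R(M)$. The composite of this lift with $W\to\tau_{\leq2}R(W)$ is the canonical map $\iota:W\to M^Z\to C$, because a map from $W$ to $C$ is determined by its effect on $H^0$. Therefore $\iota[3]\circ\eta_W=0$. If $T$ is the cone of $\iota$, it follows that $\eta_W$ factors as
$$W\to T[2]\to W[3]\;.$$

The complex $T$ has two cohomology modules, $H^0(T)=M[Z]$ and $H^1(T)=H^1(Z,M)\cong M[Z]$. Both are trivial of dimension $r=r(M)$. So $T$ is determined by an $r\times r$ matrix $\xi$ with entries in $H^2(\bP,k)$.

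Let $H$ be a maximal subgroup of $P$. Then $H\cong Z\times\bH$, and $\Res_HM=M_0\oplus F$ with $M_0$ trivial and $F$ free. So the restriction of $T$ to $\bH$ is $\tau_{\leq1}R(M_0)$, which is the direct sum of its shifted cohomology modules. Thus the entries of $\xi$ restrict to zero on all subgroups of order $3$ of $\bP$, and this forces them to be scalar multiples of $y_1y_2$.

Consequently the kernel and the cokernel of $\xi$ on $H^*(\bP,k)^r$ are free $k[x_1,x_2]$-modules. Hence so is $H^*(\bP,T)$. But $H^*(\bP,W)$ is a torsion $k[x_1,x_2]$-module, since $\Supp W$ is finite. So the map $W\to T[2]$ induces zero in cohomology, and Step~1 is proved.

\medskip\noindent{\em Step 2.} Let $e$ be a cocycle representing $\eta$, and let $f$ be a cochain such that $df=e^2$. The cocycle $ef+fe$ represents the restricted triple Massey product of $\eta$, up to sign. By a theorem of Kraines \cite{Kr}, the restricted $p$-fold Massey product of a class $u$ of degree $2i+1$ is $-\beta\mathcal{P}^iu$. As $p=3$, equation~(\ref{theta}) shows that $ef+fe$ represents $\pm\theta$, where $\theta=x_1^3x_2-x_1x_2^3$.

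Let $c$ be a cocycle with values in $W$. By Step~1, $ec=du$ for some cochain $u$. Then $fc+eu$ is a cocycle, and
$$e(fc+eu)=(ef+fe)c+d(fu)\;.$$
The left hand side is a coboundary, by Step~1 again. So $\theta$ annihilates $H^*(\bP,W)$. But $\theta$ is a product of classes $\zeta(y)$ with $y\neq0$, so it acts injectively in positive degrees, by Remark~\ref{periodic}. Hence $H^1(\bP,W)=0$, and $W$ is free.
\end{proof}

This completes the proof of Theorem~\ref{flat}.\hfill$\square$

\section{Proof of Theorem~\ref{main}}\label{proofmain}

We use three standard facts on permutation modules for $p$-groups (see \cite{Br}). First, direct summands of permutation modules are permutation modules. Second, $(kX)[S]\cong kX^S$. Third, if $Q\trianglelefteq S\leq P$, then the inclusion $M^S\subseteq M^Q$ induces a map
\begin{equation}\label{iterate}
M[S]\to M[Q][S/Q]
\end{equation}
which is equivariant for $N_P(Q)\cap N_P(S)$, and which is bijective if $\Res_SM$ is a permutation module.

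The second fact shows that Condition~1 implies Conditions~2 and~3. For the converses, we may replace $G$ by a Sylow $p$-subgroup $P$. The following lemma is a form of Brou\'e's description of the summands of a permutation module \cite{Br}. We include a proof because $M$ is not yet known to be a permutation module.

\begin{lem}\label{summand}
Let $M$ be a $kP$-module, let $Q\leq P$, and put $N=N_P(Q)$. Suppose that $\Res_QM$ is a permutation module, and that $M[Q]$ has a non-zero free $k(N/Q)$-summand. Then $k(P/Q)$ is isomorphic to a direct summand of $M$.
\end{lem}

\begin{proof}
There is an element $x\in M^Q$ such that $\sum_{g\in N/Q}gx$ has non-zero image in $M[Q]$. Choose a $Q$-invariant basis of $M$. The coordinate function $f$ of a suitable $Q$-fixed basis element is $Q$-invariant, and satisfies $\sum_{g\in N/Q}f(gx)\neq0$. Define $kP$-homomorphisms $\varphi:k(P/Q)\to M$ and $\psi:M\to k(P/Q)$ by
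$$\varphi(gQ)=gx\;,\qquad\psi(v)=\sum_{gQ\in P/Q}f(g^{-1}v)\,gQ\;.$$
The function $gQ\mapsto f(g^{-1}x)$ is constant on the orbits of $Q$ on $P/Q$. So only the fixed cosets contribute to the augmentation of $\psi\varphi(Q)$, which is therefore $\sum_{g\in N/Q}f(g^{-1}x)\neq0$. Since $k(P/Q)$ has a simple head, $\psi\varphi$ is an automorphism.
\end{proof}

\noindent{\bf Condition 3 implies Condition 1.} Condition~3 passes to subgroups and to direct summands. So consider an indecomposable counterexample $M$, with $|P|$ minimal. Then $P\notin\E$, and the restriction of $M$ to every proper subgroup is a permutation module.

We claim that $N_P(Q)$ acts trivially on $M[Q]$ whenever $1\neq Q<P$. We argue by descending induction on $|Q|$. Put $N=N_P(Q)$, and choose a subgroup $Z\leq Q$ of order $p$ which is central in $N$. By~(\ref{iterate}) and Condition~3, the $kN$-module $M[Q]\cong M[Z][Q/Z]$ is a permutation module $kY$.

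Let $R$ be the stabilizer in $N$ of a point of $Y$, so that $R\geq Q$. If $R=Q$, then Lemma~\ref{summand} gives $M\cong k(P/Q)$, which is excluded. If $Q<R<N$, then $N_N(R)$ is strictly larger than $R$, so it moves this point. It then acts non-trivially on $kY^R$, which is isomorphic to $M[R]$ by~(\ref{iterate}). This contradicts the induction hypothesis. Hence $R=N$, and the claim is proved.

Now let $H<P$, and write $\Res_HM=kX$. Suppose that a point of $X$ has stabilizer $Q$, with $1\neq Q<H$. Then $N_H(Q)$ acts non-trivially on $kX^Q\cong M[Q]$, contrary to the claim. So every orbit of $H$ on $X$ is free or is a single point, and $\Res_HM$ is stably trivial.

Since $P\notin\E$, this applies to all $\E$-subgroups of $P$. As $M$ is indecomposable and not free, Theorem~\ref{flat} shows that a central subgroup $Z$ of order $p$ acts trivially on $M$. Then $M=M[Z]$ is a permutation module by Condition~3, a contradiction.

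\medskip\noindent{\bf Condition 2 implies Condition 1.} We argue by induction on $|P|$. The restriction of $M$ to every proper subgroup is then a permutation module.

Let $Z$ be a subgroup of order $p$, and let $(T/Z,S/Z)$ be an $\E$-section of $C_P(Z)/Z$ with $S\neq T$. Then $S<P$, so $M[Z][S/Z]\cong M[S]$ by~(\ref{iterate}), and this is a permutation $k(T/S)$-module. Thus $M[Z]$ satisfies Condition~2 for the group $C_P(Z)/Z$. By induction, it is a permutation module.

The sections $(T,1)$ give the other half of Condition~3. So $M$ is a permutation module. This completes the proof of Theorem~\ref{main}.\hfill$\square$

\section{Examples~: the class $\E$ is minimal}\label{examples}

For each $E\in\E$ of order greater than $2$, we give a $kE$-module which is not a permutation module, although Condition~2 of Theorem~\ref{main} holds for every section other than $(E,1)$.

\begin{exa}\label{elementary}
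If $E=C_p$ with $p$ odd, take a Jordan block of size $2$.

Let $E=\langle g_1,\dots,g_m\rangle$ be elementary abelian of rank $m\geq2$. Let $\lambda_1,\dots,\lambda_m$ be a basis of $\F_{p^m}$ over $\F_p$, and put $u=\sum_i\lambda_i(g_i-1)$. View $\F_{p^m}E/(u)$ as an $\F_pE$-module, and let $M$ be its extension of scalars to $k$. Over an algebraic closure of $k$, the module $M$ is a direct sum of modules of dimension $p^{m-1}$, each supported at an irrational point. So $M$ is not free, but it is free over every proper subgroup. Hence it is not a permutation module, and $M[S]=0$ for $1\neq S<E$.

Thus the rank of the sections in Theorem~\ref{main} cannot be bounded, in contrast with the detection theorem for the Dade group.
\end{exa}

\begin{exa}
For $E=C_4$ take the first Heller translate of $k$, and for $E=Q_8$ take the second. These modules are indecomposable of dimensions $3$ and $9$, so they are not permutation modules. Their restriction to each proper subgroup is the direct sum of $k$ and a free module. So $M[S]$ has dimension one for $1\neq S<E$.
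\end{exa}

\begin{rem}
The Brauer quotients cannot be dropped either. Let $P=X_{p^3}$, and inflate the module of Example~\ref{elementary} from $P/Z\cong(C_p)^2$ to $P$. The result is not a permutation module, but its restriction to every proper subgroup of $P$ is one.
\end{rem}

\end{document}
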